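# Which changes of variables preserve the Q-spaces?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge2$ and $0<\alpha<1$ we determine all injective measurable maps of $\mathbb R^n$ that act boundedly by composition on $Q_\alpha(\mathbb R^n)$. Every such map agrees almost everywhere with a quasiconformal homeomorphism of the sphere, and the same holds for BMO. A quasiconformal map acts boundedly on $Q_\alpha$ exactly when its Jacobian satisfies an $A_\infty$ condition for $(n-2\alpha)$-dimensional Hausdorff content. We also characterize boundedness from $Q_\beta$ to $Q_\alpha$. In the plane, all $K$-quasiconformal maps take $Q_\beta$ boundedly to $Q_\alpha$ if and only if $\frac{\alpha}{1-\alpha}\le\frac1K\frac{\beta}{1-\beta}$.

## 1. Introduction

Throughout,
$$n\ge2,\qquad 0<\alpha,\beta<1,\qquad s=n-2\alpha,\qquad t=n-2\beta .$$
The space $Q_\alpha=Q_\alpha(\mathbb R^n)$ of Essén, Janson, Peng and Xiao [EJPX] is defined by the seminorm
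$$\|u\|_{Q_\alpha}^2=\sup_I \ell(I)^{-s}\,\mathcal E_\alpha(u;I),\qquad \mathcal E_\alpha(u;I)=\int_I\int_I\frac{|u(x)-u(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy,$$
where $I$ ranges over axis-parallel cubes. One has $Q_\beta\subset Q_\alpha\subset \mathrm{BMO}$ continuously for $\alpha<\beta$. Write $C_fu=u\circ f$, for Borel functions $u$. Problem 8.4 of [EJPX] asks whether $C_f$ is bounded on $Q_\alpha$ when $f$ is quasiconformal. We allow quasiconformal maps to reverse orientation.

### Previous results

* Reimann [Re] proved that quasiconformal maps preserve BMO, and proved a converse under regularity assumptions. Gotoh [Go] characterized the measurable maps preserving BMO by a density condition on pairs of sets. Wen and Zhou [WZ] recently proved that every *homeomorphism* preserving BMO is quasiconformal.
* Koskela, Xiao, Zhang and Zhou [KXZZ] showed that a quasiconformal map need not preserve $Q_\alpha$. They proved that it does if its Jacobian is an $A_1$ weight away from a closed set of self-similar Minkowski dimension less than $s$. They also asked whether a homeomorphism preserving $Q_\alpha$ must be quasiconformal.
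* Xiao and Zhou [XZ] proved this converse in two cases. One is $n=2$, $\alpha>1/2$. The other is $\alpha<1/2$, assuming that $f$ is ACL and differentiable a.e. and that both $C_f$ and $C_{f^{-1}}$ are bounded.
* For quasiconformal $f$, Liu and Xiao [LX] proved that $\|C_f\|^2_{Q_\alpha\to Q_\alpha}$ is comparable to a "capacity gauge". This is the supremum over cubes of the value of an infinite linear program on the dyadic tree.

### New results

The first theorem settles the converse problem for all $n\ge 2$ and all $\alpha$. It assumes neither continuity nor surjectivity, so it also strengthens [WZ].

**Theorem A.** *Let $X$ be $Q_\alpha$ or $\mathrm{BMO}$. Let $f:\mathbb R^n\to\mathbb R^n$ be measurable and injective outside a null set. Suppose that $\|u\circ f\|_X\le M\|u\|_X$ for all continuous, compactly supported $u\in X$. Then $f$ agrees a.e. with a $K$-quasiconformal homeomorphism of $\mathbb R^n\cup\{\infty\}$, where $K=K(n,X,M)$.*

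The second theorem replaces the linear program of [LX] by an explicit condition on sublevel sets of the Jacobian. Let $\mathcal H^s_\infty(E)$ be the infimum of $\sum(\operatorname{diam}D_i)^s$ over covers of $E$ by balls $D_i$. For quasiconformal $f$ and a ball $B$, put
$$J_f(x)=\liminf_{r\to0}\frac{|f(B(x,r))|}{|B(x,r)|},\qquad Z_\varepsilon(B)=\Big\{x\in B: J_f(x)<\varepsilon\,\frac{|f(B)|}{|B|}\Big\}.$$
Thus $J_f=|\det Df|$ a.e.

**Theorem B.** *For a quasiconformal map $f:\mathbb R^n\to\mathbb R^n$ the following are equivalent.*

(a) *$C_f$ is bounded on $Q_\alpha$.*

(b) $\displaystyle\lim_{\varepsilon\to0}\ \sup_B\ \frac{\mathcal H^{s}_\infty(Z_\varepsilon(B))}{(\operatorname{diam}B)^{s}}=0.$

(c) *There are $C,\gamma>0$ such that the supremum in* (b) *is at most $C\varepsilon^\gamma$ for all $\varepsilon>0$.*

For $s=n$, condition (b) is a classical form of the $A_\infty$ condition. The $A_1$ condition says that $Z_\varepsilon(B)$ is empty for small $\varepsilon$.

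The space $Q_\alpha$ is Möbius invariant [KXZZ, Corollary 1.4]. Hence Theorems A and B give the following classification.

> A measurable map $f$, injective outside a null set, acts boundedly on $Q_\alpha$ if and only if $f=T\circ g$ a.e., where $T$ is a Möbius transformation and $g$ is a quasiconformal map of $\mathbb R^n$ satisfying (b).

Next we determine how much smoothness is lost when (b) fails.

**Theorem C.** *Let $f:\mathbb R^n\to\mathbb R^n$ be quasiconformal. Then $C_f:Q_\beta\to Q_\alpha$ is bounded if and only if there are $C,\gamma>0$ such that*
$$\frac{\mathcal H^{s}_\infty(E)}{(\operatorname{diam}B)^{s}}\le C\left(\frac{\mathcal H^{t}_\infty(f(E))}{(\operatorname{diam}f(B))^{t}}\right)^{\gamma}\tag{1}$$
*for all balls $B$ and all compact $E\subset B$. In that case* (1) *holds for all $E\subset B$.*

Combined with the planar distortion theorems of Astala [A] and of Lacey, Sawyer and Uriarte-Tuero [LSU], this gives the sharp positive answer to Problem 8.4 in the plane, including the endpoint.

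**Theorem D.** *Let $n=2$ and $K\ge1$. The operator $C_f:Q_\beta\to Q_\alpha$ is bounded for every $K$-quasiconformal $f:\mathbb R^2\to\mathbb R^2$ if and only if*
$$\frac{\alpha}{1-\alpha}\le\frac1K\cdot\frac{\beta}{1-\beta}.$$

**Corollary E.** *Let $f:\mathbb R^n\to\mathbb R^n$ be quasiconformal.*

1. *The set of $\alpha$ for which $C_f$ is bounded on $Q_\alpha$ is $\emptyset$, $(0,1)$, $(0,\alpha_0)$ or $(0,\alpha_0]$, with $0<\alpha_0<1$. Every one of these sets occurs.*
2. *If $C_f$ is bounded on $Q_\alpha$, then $\dim_H f(E)\ge\dim_HE$ whenever $\dim_HE>n-2\alpha$.*
3. *Suppose $J_{f^{-1}}$ satisfies a reverse Hölder inequality with exponent $p>1$. Then $C_f:Q_\beta\to Q_\alpha$ is bounded whenever $\frac{\alpha}{n-2\alpha}\le(1-\frac1p)\frac{\beta}{n-2\beta}$. In particular, $\bigcup_{0<\alpha<1}Q_\alpha$ is invariant under all quasiconformal maps.*

The main new ingredients are Lemma 4, a stopping-time argument showing that a map preserving $Q_\alpha$ cannot compress volume, and Proposition 6, a self-improvement principle for Carleson sequences.

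**Notation.** We write $\langle v\rangle_E$ for the average of $v$ over $E$, and $\operatorname{osc}_q(v,E)=\inf_c\langle|v-c|^q\rangle_E^{1/q}$. Balls are open, and $r_B$ is the radius of $B$. The family of half-open dyadic cubes is $\mathcal D$, and $\mathcal D(P)$ consists of those contained in $P$.

## 2. Test functions

Call an indexed family of balls $B_i$, with radii $r_i$, *$L$-separated* if for each $m\in\mathbb Z$ every point lies in at most $L$ of the balls with $2^{-m-1}<r_i\le2^{-m}$. For numbers $b_i\ge0$ put
$$[b]_t=\sup_B\ r_B^{-t}\sum_{B_i\subset B}b_ir_i^t .$$
For $B=B(y,r)$ let $\phi_B(x)=\min\{1,(2-2|x-y|/r)_+\}$. This function equals $1$ on the closure of $\frac12B$ and vanishes off $B$.

**Lemma 1.** *For an $L$-separated family the following hold, with constants depending only on $n,\beta,L$.*

(i) *For finite sums, $\|\sum a_i\phi_{B_i}\|_{Q_\beta}^2\lesssim[(a_i^2)]_t$.*

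(ii) *If $b_i=\operatorname{osc}_2(u,B_i)^2$, then $[b]_t\lesssim\|u\|_{Q_\beta}^2$.*

*Proof.* (i) Assume $[(a_i^2)]_t=1$, so that $|a_i|\le1$. Let $u_m=\sum a_i\phi_{B_i}$ and $g_m=\sum|a_i|1_{B_i}$, both sums being over $2^{-m-1}<r_i\le2^{-m}$. Then $g_m\le L$ and
$$|u_m(x)-u_m(y)|\lesssim\min\{1,2^m|x-y|\}\,(g_m(x)+g_m(y)).$$
Fix a cube $I$. The terms with $2^{-m}>\ell(I)$ add up to a $C/\ell(I)$-Lipschitz function, whose energy on $I$ is $\lesssim\ell(I)^t$.

For the remaining terms, use symmetry in $x,y$ and split the integral into the regions $|x-y|\approx2^{-j}$. The energy of their sum is at most a constant times
$$\int_I\sum_{j\in\mathbb Z}\Big(\sum_{2^{-m}\le\ell(I)}2^{(j-m)\beta}\min\{1,2^{m-j}\}\,2^{m\beta}g_m\Big)^2dx\ \lesssim\sum_{2^{-m}\le\ell(I)}2^{2m\beta}\int_Ig_m^2 .$$
Here we used Young's inequality on $\mathbb Z$ and $0<\beta<1$. By separation, the right side is at most $C\sum a_i^2r_i^t$, summed over the balls that meet $I$ and have $r_i\le\ell(I)$. This is $\lesssim\ell(I)^t$.

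(ii) We have $b_ir_i^t\lesssim r_i^{-n-2\beta}\int_{B_i}\int_{B_i}|u(x)-u(y)|^2$. By separation, $\sum_{i:\,x,y\in B_i}r_i^{-n-2\beta}\lesssim|x-y|^{-n-2\beta}$. Now sum over $B_i\subset B$. ∎

**Lemma 2.** *Let $f$ be measurable, with $\|u\circ f\|_{Q_\alpha}\le M\|u\|_{Q_\beta}$ for all compactly supported Lipschitz $u$. Then for every finite $L$-separated family, all $b_i\ge 0$ and every cube $I$,*
$$\sum_ib_i\,\mathcal E_\alpha(\phi_{B_i}\circ f;I)\lesssim M^2\,[b]_t\,\ell(I)^s .$$

*Proof.* The left side is the average of $\mathcal E_\alpha(u\circ f;I)$ over all choices of signs in $u=\sum\pm\sqrt{b_i}\,\phi_{B_i}$. Apply Lemma 1(i). ∎

## 3. Proof of Theorem A

We may assume that $f$ is Borel, and injective on a Borel set $\Omega$ with null complement. By the Lusin–Souslin theorem, $f$ maps Borel subsets of $\Omega$ to Borel sets. Unless indicated otherwise, constants in this section depend only on $n,X,M$.

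For a cube $I$, define
$$\nu(E)=\frac{|I\cap f^{-1}(E)|}{|I|},\qquad\omega(r)=\sup_y\nu(B(y,r)),\qquad\rho=\inf\{r:\omega(r)>1/2\}.$$
Since $\nu$ is a probability measure without atoms, $0<\rho<\infty$.

### 3.1. The measure $\nu$ lives at scale $\rho$

**Lemma 3.** *There is a point $y_I$ such that, for all integers $N\ge1$,*
$$\omega(2^{-N}\rho)\le C/N,\qquad\nu\big(\mathbb R^n\setminus B(y_I,2^N\rho)\big)\le C/N .$$

*Proof.* The function $u=\sum_{j=1}^N\phi_{B(y,2^jr)}$ equals $N$ on $B(y,r)$ and vanishes off $B(y,2^Nr)$. By Lemma 1(i), $\|u\|_X\lesssim1$; for BMO, use $Q_{1/2}\subset\mathrm{BMO}$. Hence $\|u\circ f\|_{\rm BMO}\lesssim1$. Averaging $|u(f(x))-u(f(x'))|$ over $I\times I$ gives
$$\nu(B(y,r))\,\big(1-\nu(B(y,2^Nr))\big)\le C/N .$$
For the first claim take $r=2^{-N-1}\rho$, so that the second factor is at least $1/2$. For the second take $r=2\rho$, and choose $y=y_I$ with $\nu(B(y_I,2\rho))>1/2$. Shifting $N$ by one only changes $C$. ∎

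### 3.2. Volume cannot be compressed

**Lemma 4.** *There is $c>0$ such that every Borel set $E$ with $\nu(E)\ge1/2$ satisfies $|E|\ge c\rho^n$.*

*Proof.* Dilations of the source and target do not change $M$, so assume $\ell(I)=\rho=1$. Suppose that $|E|<\delta^n/4$, where $0<\delta<n^{-1/2}$. We must bound $\delta$ from below. Choose an open set $U\supset E$ with $|U|<\delta^n/4$.

*The case $X=Q_\alpha$.* Call $S\in\mathcal D$ heavy if $\nu(S)>\delta^{-n}|S|$. Heavy cubes have side less than $\delta$. The maximal ones are disjoint and satisfy
$$\delta^{-n}|S|<\nu(S)\le2^n\delta^{-n}|S|.\tag{2}$$
Write $U$ as a disjoint union of dyadic cubes. Those that are not heavy have total $\nu$-measure at most $\delta^{-n}|U|<1/4$. Hence there is a finite family $\mathcal S$ of maximal heavy cubes with $\sum_{\mathcal S}\nu(S)>1/4$.

For $S\in\mathcal S$ let $B_S$ be the concentric ball of radius $\sqrt n\,\ell(S)$, and put
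$$b_S=(\ell(S)/\delta)^{2\alpha}.$$
These balls are $L(n)$-separated.

We first estimate $[b]_s$. Given a ball $B$ of radius $r$, let $V=\sum_{B_S\subset B}|S|$. By disjointness and (2),
$$V\le\min\{|B|,\ \delta^n\omega(r)\},\qquad r^{-s}\sum_{B_S\subset B}b_S\,\ell(S)^s=r^{-s}\delta^{-2\alpha}V .$$
If $r\le\sqrt\delta$, use $V\le|B|^{s/n}(\delta^n\omega(r))^{2\alpha/n}$. If $r>\sqrt\delta$, use $V\le\delta^n$. We obtain
$$[b]_s\lesssim\omega(\sqrt\delta)^{2\alpha/n}+\delta^{s/2}.\tag{3}$$

Next we bound the energies from below. The ball $B_S$ has radius less than $1$, so $\nu(B_S)\le1/2$. Thus $v=\phi_{B_S}\circ f$ vanishes on at least half of $I$, and equals $1$ on a subset of $I$ of measure $\nu(S)\le1/2$. The fractional Sobolev inequality on the unit cube [DPV, Theorem 6.7], applied to $v-\langle v\rangle_I$, gives
$$\mathcal E_\alpha(v;I)\gtrsim\|v-\langle v\rangle_I\|^2_{L^{2n/s}(I)}\ge\tfrac14\nu(S)^{s/n}.$$
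By (2), $b_S\gtrsim\nu(S)^{2\alpha/n}$. Lemma 2 and (3) therefore yield
$$\frac14<\sum_{\mathcal S}\nu(S)\lesssim\sum_{\mathcal S}b_S\,\mathcal E_\alpha(\phi_{B_S}\circ f;I)\lesssim\omega(\sqrt\delta)^{2\alpha/n}+\delta^{s/2}.$$
By Lemma 3, the right side tends to $0$ as $\delta\to0$, at a rate depending only on $n,\alpha,M$. This bounds $\delta$ from below.

*The case $X=\mathrm{BMO}$.* By Lemma 3, some ball of radius $C$ has $\nu$-measure at least $3/4$. So there is a ball $B_0$ of radius $1/4$ with $\nu(U\cap B_0)\ge2c_0$, where $c_0=c_0(n,M)>0$. Choose $g\in C_c(U\cap B_0)$ with $0\le g\le1$ and $\nu(\{g=1\})\ge c_0$.

The centered maximal function $\mathcal Mg$ is continuous and equals $1$ on $\{g=1\}$. Off $2B_0$ it is at most $\lambda=C_n\delta^n$. By Coifman and Rochberg [CR], $\|\log\mathcal Mg\|_{\rm BMO}\le C_n$. Hence $u=\log^+(\mathcal Mg/\lambda)$ is continuous, compactly supported, and satisfies $\|u\|_{\rm BMO}\lesssim 1$. Since $\nu(2B_0)\le1/2$, the bound $\|u\circ f\|_{\rm BMO}\lesssim1$ gives $c_0\log^+(1/\lambda)\lesssim1$. Again $\delta$ is bounded below. ∎

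### 3.3. Sobolev regularity

Let $\pi:\mathbb R^n\to\mathbb S^n\subset\mathbb R^{n+1}$ be inverse stereographic projection. Let $\sigma$ denote both the surface measure and the volume form of $\mathbb S^n$. Put
$$F=\pi\circ f,\qquad\mu(E)=\sigma(F(E\cap\Omega)).$$
By injectivity, $\mu$ is a finite Borel measure on $\mathbb R^n$. It has no atoms.

The idea of deriving Sobolev regularity from an estimate like the next one appears in [WZ], for homeomorphisms preserving BMO. We work on the sphere because $f$ may have a pole.

**Lemma 5.** *Every cube $I$ contains a Borel set $G_I$ with*
$$|I\setminus G_I|\le3^{-n-1}|I|,\qquad\operatorname{diam}F(G_I)\lesssim\mu(I)^{1/n}.$$

*Proof.* By Lemma 3, for a fixed large $N$ the set $W=B(y_I,2^N\rho)\setminus B(0,2^{-N}\rho)$ has $\nu(W)\ge1-3^{-n-1}$. Put $G_I=I\cap\Omega\cap f^{-1}(W)$.

For $y,y'\in W$ we have $|y|\le(1+2^{2N+1})|y'|$. So the conformal factor $2/(1+|y|^2)$ of $\pi$ is comparable on $W$ to a single number $\lambda$. The formula
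$$|\pi(y)-\pi(y')|=\frac{2|y-y'|}{(1+|y|^2)^{1/2}(1+|y'|^2)^{1/2}}$$
gives $\operatorname{diam}F(G_I)\lesssim\lambda\rho$. Since $\nu(f(G_I))\ge1/2$, Lemma 4 gives $\mu(I)\gtrsim\lambda^n|f(G_I)|\gtrsim(\lambda\rho)^n$. ∎

For each $R\in\mathcal D$ choose $a_R\in F(G_{3R})$. Suppose $R,R'$ have the same size and their closures meet. Each of $G_{3R}$ and $G_{3R'}$ omits at most a third of $R$, so these two sets intersect. Hence
$$|a_R-a_{R'}|\lesssim\mu(5R)^{1/n}.$$
Let $\{\psi_R\}_{\ell(R)=2^{-j}}$ be a smooth partition of unity with $\operatorname{supp}\psi_R\subset2R$ and $|\nabla\psi_R|\lesssim2^j$. Set $F_j=\sum a_R\psi_R$. Then $|F_j|\le1$, and
$$\int_R|DF_j|^n\lesssim\mu(5R)\qquad\text{when }\ell(R)=2^{-j}.$$

Let $x$ be a point of approximate continuity of $F$. If $x\in2R$ and $\ell(R)\to0$, then $G_{3R}$ contains points at which $F$ is arbitrarily close to $F(x)$. Also $\mu(3R)\to0$, so $a_R\to F(x)$. Thus $F_j\to F$ a.e. By weak compactness and lower semicontinuity, $F\in W^{1,n}_{\rm loc}$ and
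$$DF\in L^n(\mathbb R^n),\qquad\int_B|DF|^n\lesssim\mu(\overline B)\quad\text{for every ball }B.\tag{4}$$

Define the signed Jacobian $\mathcal J$ by $F^*\sigma=\mathcal J\,dx$. By Lusin approximation of Sobolev maps, there is a Borel set $\Omega_0\subset\Omega$ of full measure which is a countable union of sets on each of which $F$ is Lipschitz. The area formula gives $\mu(E\cap\Omega_0)=\int_E|\mathcal J|$. The rest of $\mu$ is singular. Differentiating (4), we get
$$|DF|^n\le C|\mathcal J|\quad\text{a.e.}\tag{5}$$

### 3.4. The Jacobian has one sign

Let $\psi\in C^\infty(\mathbb S^n)$ have mean zero. Then $\psi\sigma=d\xi$ for a smooth $(n-1)$-form $\xi$, which we extend smoothly to $\mathbb R^{n+1}$. Let $\chi\in C_c^\infty(\mathbb R^n)$ equal $1$ on the unit ball, and put $\chi_r(x)=\chi(x/r)$. Mollifying $F$ and applying Stokes' theorem gives
$$\Big|\int\chi_r\,\psi(F)\,\mathcal J\,dx\Big|=\Big|\int d\chi_r\wedge F^*\xi\Big|\le C_\xi\,\|\nabla\chi\|_{L^n}\,\|DF\|_{L^n(|x|>r)}^{n-1}.$$
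Letting $r\to\infty$, we find $\int\psi(F)\mathcal J\,dx=0$.

Define $\kappa$ on $\mathbb S^n$ by $\kappa(F(x))=\operatorname{sgn}\mathcal J(x)$ for $x\in\Omega_0$, and $\kappa=0$ off $F(\Omega_0)$. This is well defined by injectivity. By the area formula, $\int\psi\kappa\,d\sigma=0$ for every smooth $\psi$ of mean zero. So $\kappa$ is constant a.e.

The area formula also gives $\sigma(\{\kappa=\pm1\})=\int\mathcal J^\pm dx$. Hence one of $\mathcal J^+$, $\mathcal J^-$ vanishes a.e. After a reflection, (5) becomes $|DF|^n\le C\mathcal J$.

### 3.5. Conclusion

A $W^{1,n}$ map of finite distortion from an oriented $n$-manifold to a closed oriented $n$-manifold has a continuous representative [GHP]. So $F$ agrees a.e. with a nonconstant quasiregular map $\widetilde F:\mathbb R^n\to\mathbb S^n$. By Reshetnyak's theorems, $\widetilde F$ is open and maps null sets to null sets [Ri, Chapter I].

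Suppose $\widetilde F(x)=\widetilde F(x')$ with $x\neq x'$, and take disjoint open neighborhoods $U,U'$ of these points. The map $\widetilde F$ is injective off a null set $Z$. So the nonempty open set $\widetilde F(U)\cap\widetilde F(U')$ lies in the null set $\widetilde F(Z)$, which is impossible.

Thus $\widetilde F$ is a quasiconformal embedding. Isolated boundary points are removable [V, Theorem 17.3], so it extends to a quasiconformal embedding of $\mathbb R^n\cup\{\infty\}$ into $\mathbb S^n$. The image is open and closed, so the extension is onto. Its distortion is controlled by the constant in (5). This proves Theorem A. ∎

## 4. Comparing two Carleson conditions

Let $h,k:\mathcal D\to(0,\infty)$ be nondecreasing under inclusion, and put $w=k/h$. Assume that for some $A\ge2$,
$$w(R)\ge w(\widehat R)/A\qquad\text{for all }R\in\mathcal D,\tag{6}$$
where $\widehat R$ is the parent of $R$. For $b:\mathcal D\to[0,\infty)$ put
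$$\|b\|_h=\sup_{P\in\mathcal D}\frac1{h(P)}\sum_{R\subset P}b_Rh(R),$$
and define $\|b\|_k$ in the same way.

A *cover* of $\mathcal F\subset\mathcal D(P)$ is a family of dyadic cubes $P_j$ such that each member of $\mathcal F$ lies in some $P_j$. Let $\operatorname{cap}\mathcal F$ be the infimum of $\sum h(P_j)$ over covers. It suffices to use disjoint cubes $P_j\in\mathcal D(P)$. Finally, set
$$\mathcal B_\varepsilon(P)=\{R\in\mathcal D(P):w(R)<\varepsilon w(P)\},\qquad\Theta(\varepsilon)=\sup_P\frac{\operatorname{cap}\mathcal B_\varepsilon(P)}{h(P)}\le1 .$$

**Proposition 6.** *The following are equivalent. The constants $C,\gamma>0$ may differ from line to line.*

(T1) *$\|b\|_h\le C\|b\|_k$ for all $b$.*

(T2) *$\Theta(\varepsilon)<1/2$ for some $\varepsilon\in(0,1)$.*

(T3) *$\Theta(\varepsilon)\le C\varepsilon^\gamma$ for all $\varepsilon>0$.*

(T4) *$\operatorname{cap}\mathcal F\le C\,h(P)\big(\sum_{R\in\mathcal F}k(R)/k(P)\big)^\gamma$ for all $P$ and all $\mathcal F\subset\mathcal D(P)$.*

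(T5) *The inequality in* (T4) *holds for finite $\mathcal F$.*

By monotone convergence, it suffices to check (T1) for finitely supported $b$.

*Proof.* We use a version of Melnikov's packing lemma (see [OV]). Every $\mathcal F\subset\mathcal D(P)$ has a subfamily $\mathcal G$ such that
$$m(R):=\sum_{G\in\mathcal G,\ G\subset R}h(G)\le2h(R)\quad(R\in\mathcal D(P)),\qquad\operatorname{cap}\mathcal F\le m(P).\tag{7}$$
To see this, enumerate $\mathcal F$ and accept each cube in turn if the first set of inequalities remains true. If $R_0$ is rejected, then some $R\in\mathcal D(P)$ containing $R_0$ has $m(R)>2h(R)-h(R_0)\ge h(R)$. If $R_0$ is accepted, then $m(R_0)\ge h(R_0)$. So the maximal cubes $R\in\mathcal D(P)$ with $m(R)\ge h(R)$ cover $\mathcal F$, which proves (7).

**(T1)⇒(T2).** Apply (7) to $\mathcal F=\mathcal B_{A^{-N}}(P)$. For $1\le j\le N$ let $\mathcal S_j$ consist of the maximal cubes of $\mathcal B_{A^{-j}}(P)$. By (6),
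$$A^{-j-1}w(P)\le w(S)<A^{-j}w(P)\qquad(S\in\mathcal S_j).$$
So no cube belongs to two of these families. Put $b_S=m(S)/h(S)$ for $S\in\bigcup_j\mathcal S_j$, and $b=0$ elsewhere. Each member of $\mathcal G$ lies in exactly one cube of each $\mathcal S_j$, so
$$\sum_Sb_Sh(S)=N\,m(P).$$

Now let $R\in\mathcal D(P)$. If $R$ strictly contains a cube of $\mathcal S_j$, then $A^{-j}w(P)\le w(R)$ by maximality. Therefore
$$\sum_{S\subset R}b_Sk(S)\le m(R)\Big(w(R)+\sum_{j:\,A^{-j}w(P)\le w(R)}A^{-j}w(P)\Big)\le3m(R)w(R)\le6k(R).$$
Since $k$ is nondecreasing, it follows that $\|b\|_k\le6$. Then (T1) gives $N\,m(P)\le6C\,h(P)$. Hence $\Theta(A^{-N})\le6C/N$.

**(T2)⇒(T1).** Let $b$ have finite support, so that $\|b\|_h<\infty$. Treating the cubes outside and inside $\mathcal B_\varepsilon(P)$ separately, we get
$$\sum_{R\subset P}b_Rh(R)\le\varepsilon^{-1}\|b\|_k\,h(P)+\|b\|_h\operatorname{cap}\mathcal B_\varepsilon(P).$$
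Divide by $h(P)$, take the supremum over $P$, and absorb the last term.

**(T2)⇒(T3).** Cover $\mathcal B_\varepsilon(P)$ by disjoint cubes $P_j\in\mathcal D(P)$ with $\sum h(P_j)\le h(P)/2$. Then $P_j\ne P$. The parent of $P_j$ lies in no $P_i$, so it is not in $\mathcal B_\varepsilon(P)$. By (6), $w(P_j)\ge\varepsilon w(P)/A$. For $\delta\le\varepsilon$ it follows that
$$\mathcal B_\delta(P)\subset\bigcup_j\mathcal B_{A\delta/\varepsilon}(P_j).$$
Hence $\Theta(\delta)\le\frac12\Theta(A\delta/\varepsilon)$. Iterating gives $\Theta((\varepsilon/A)^N)\le2^{-N}$, and (T3) follows because $\Theta$ is nondecreasing.

**(T3)⇒(T4).** Let $\tau=\sum_{\mathcal F}k(R)/k(P)$. Cover the members of $\mathcal F\setminus\mathcal B_\varepsilon(P)$ by themselves. This gives $\operatorname{cap}\mathcal F\le(\tau/\varepsilon+C\varepsilon^\gamma)h(P)$. Take $\varepsilon=\tau^{1/(1+\gamma)}$.

**(T4)⇒(T5)** is trivial.

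**(T5)⇒(T2).** Apply (7) to $\mathcal B_\varepsilon(P)$. Then $\sum_{\mathcal G}k(G)\le\varepsilon w(P)m(P)\le2\varepsilon k(P)$. For every finite $\mathcal G'\subset\mathcal G$, (7) and (T5) give
$$\sum_{\mathcal G'}h(G)\le2\operatorname{cap}\mathcal G'\le2C(2\varepsilon)^\gamma h(P).$$
The same bound therefore holds for $m(P)$, so $\Theta(\varepsilon)\le2C(2\varepsilon)^\gamma$. ∎

## 5. Proofs of Theorems B and C

Let $f:\mathbb R^n\to\mathbb R^n$ be quasiconformal. Constants may now depend on its distortion. We use the following standard facts [H, V].

* Both $f$ and $f^{-1}$ are quasisymmetric. So the image or preimage of a ball or cube lies between two balls of comparable radii, centered at the image or preimage of its center.
* The measure $|f(E)|=\int_EJ_f$ is doubling, and likewise for $f^{-1}$.

By Gehring's theorem [Ge], there is also $p>1$ such that
$$\langle J_{f^{-1}}^{\,p}\rangle_B^{1/p}\lesssim\langle J_{f^{-1}}\rangle_B\quad\text{for all balls }B.\tag{8}$$

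We apply Section 4 with
$$h(R)=\ell(R)^s,\qquad k(R)=|f(R)|^{t/n}\approx(\operatorname{diam}f(R))^t.$$
Condition (6) follows from doubling. For $\alpha=\beta$, the next lemma is essentially the theorem of [LX] in its dual form. We give a proof for all $\alpha,\beta$.

**Lemma 7.** *$C_f:Q_\beta\to Q_\alpha$ is bounded if and only if* (T1) *holds.*

*Proof.* Fix $\lambda>0$. For $R\in\mathcal D$ with center $x_R$, put $B_R=B(f(x_R),\lambda|f(R)|^{1/n})$. Then $f^{-1}(B_R)$ lies between two balls centered at $x_R$ with radii comparable to $\ell(R)$. The constants here depend on $\lambda$.

If $B_R$ and $B_{R'}$ meet and have comparable radii, then their preimages meet and have comparable diameters. So $\ell(R')\approx\ell(R)$ and $\operatorname{dist}(R,R')\lesssim\ell(R)$. Hence the family $(B_R)$ is $L$-separated for some $L$. Moreover,
$$[b]_t\approx\|b\|_k.\tag{9}$$
Indeed, $R\subset P$ implies $B_R\subset CB_P$. Conversely, all cubes $R$ with $B_R\subset B$ lie in a bounded number of dyadic cubes $P$ that meet $f^{-1}(B)$ and have $\ell(P)\approx\operatorname{diam}f^{-1}(B)$. These cubes satisfy $k(P)\approx r_B^t$.

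*Necessity.* Take $\lambda$ so small that $B_R\subset f(\frac12R)$. Then $\phi_{B_R}\circ f$ equals $1$ on a fixed proportion of $R$ and vanishes off $\frac12R$. So $\mathcal E_\alpha(\phi_{B_R}\circ f;P)\gtrsim h(R)$ whenever $R\subset P$. Lemma 2 with $I=P$, together with (9), gives (T1).

*Sufficiency.* By [KXZZ, Proposition 3.1], for $0<q\le2$ and $v\in L^q_{\rm loc}$,
$$\|v\|_{Q_\alpha}^2\approx\sup_B\sum_{j\ge0}\frac{2^{2j\alpha}}{|B|}\int_B\operatorname{osc}_q\big(v,B(x,2^{-j}r_B)\big)^2dx .$$
Cover $B$ by boundedly many dyadic cubes $P$ with $r_B\le\ell(P)<2r_B$. If $x\in R\in\mathcal D(P)$ and $\ell(R)=2^{-j}\ell(P)$, then $B(x,2^{-j}r_B)\subset3R$. Therefore
$$\|v\|_{Q_\alpha}^2\lesssim\big\|\big(\operatorname{osc}_q(v,3R)^2\big)_R\big\|_h.\tag{10}$$

Take $q=2(1-1/p)$, and take $\lambda$ so large that $f(3R)\subset B_R$. Let $u\in Q_\beta$. Changing variables and using Hölder's inequality and (8), we get
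$$\langle|u\circ f-c|^q\rangle_{3R}\le\frac1{|R|}\int_{B_R}|u-c|^qJ_{f^{-1}}\lesssim\langle|u-c|^2\rangle_{B_R}^{q/2}.$$
So $\operatorname{osc}_q(u\circ f,3R)^2\lesssim b_R:=\operatorname{osc}_2(u,B_R)^2$. Now (10), (T1), (9) and Lemma 1(ii) give
$$\|u\circ f\|_{Q_\alpha}^2\lesssim\|b\|_h\lesssim\|b\|_k\approx[b]_t\lesssim\|u\|_{Q_\beta}^2 .\qquad∎$$

**Lemma 8.** *Let $\mathcal F\subset\mathcal D(P)$, and let $E$ be measurable with $|E\cap R|\ge|R|/2$ for all $R\in\mathcal F$. Then*
$$\mathcal H^s_\infty\big(\textstyle\bigcup\mathcal F\big)\lesssim\operatorname{cap}\mathcal F\lesssim\mathcal H^s_\infty(E).$$

*Proof.* The first inequality is clear. For the second, let $P_j\in\mathcal D(P)$ be disjoint cubes whose union contains $E\cap P$. Suppose a maximal $R\in\mathcal F$ lies in no $P_j$. Then $|R|\le2\sum_{P_j\subset R}|P_j|$. Since $s\le n$, this gives $h(R)\le2\sum_{P_j\subset R}h(P_j)$.

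Adding all such $R$ to the $P_j$ shows that $\operatorname{cap}\mathcal F\le3\sum h(P_j)$. The infimum of the last sum is comparable to $\mathcal H^s_\infty(E\cap P)$. ∎

We pass between balls and dyadic cubes as follows. To $P\in\mathcal D$ we associate the concentric ball $B$ of radius $\sqrt n\,\ell(P)$. To a ball $B$ we associate the at most $2^n$ dyadic cubes $P$ that meet $B$ and have $\operatorname{diam}B\le\ell(P)<2\operatorname{diam}B$. In both cases $|P|\approx|B|$ and $|f(P)|\approx|f(B)|$.

**Proof of Theorem C.** Assume (1) for compact sets. Let $\mathcal F\subset\mathcal D(P)$ be finite, and let $E$ be the union of the closures of its members. Then $\mathcal H^t_\infty(f(E))\lesssim\sum_{\mathcal F}k(R)$, and $\operatorname{cap}\mathcal F\lesssim\mathcal H^s_\infty(E)$ by Lemma 8. So (1), for the ball associated to $P$, gives (T5). By Proposition 6 and Lemma 7, $C_f$ is bounded.

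Conversely, suppose $C_f$ is bounded, so that (T4) holds. Let $E\subset B$ be arbitrary, and cover $f(E)$ by balls $D_i$. Each $f^{-1}(D_i)$ is covered by at most $2^n$ dyadic cubes $R$ with $k(R)\lesssim(\operatorname{diam}D_i)^t$.

Let $P$ be associated to $B$. The nonempty intersections of these cubes with $P$ form a family $\mathcal F\subset\mathcal D(P)$ with
$$E\cap P\subset\textstyle\bigcup\mathcal F,\qquad\sum_{\mathcal F}k(R)\lesssim\sum_i(\operatorname{diam}D_i)^t.$$
Apply (T4) and the first inequality of Lemma 8. Summing over $P$ and taking the infimum over covers gives (1). ∎

**Proof of Theorem B.** Here $t=s$, so $w(R)=\langle J_f\rangle_R^{s/n}$.

(a)⇒(c). Let $P$ be associated to $B$, and let $x\in Z_\varepsilon(B)\cap P$. There are arbitrarily small $r$ with $\langle J_f\rangle_{B(x,r)}<\varepsilon\langle J_f\rangle_B$. For such an $r$, take $R\in\mathcal D(P)$ with $x\in R\subset B(x,r)$ and $\ell(R)\approx r$. Then $\langle J_f\rangle_R<C\varepsilon\langle J_f\rangle_P$. Thus
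$$Z_\varepsilon(B)\cap P\subset\textstyle\bigcup\mathcal B_{(C\varepsilon)^{s/n}}(P).$$
By Lemma 7 and Proposition 6, (T3) holds, and (c) follows.

(c)⇒(b) is trivial.

(b)⇒(a). Let $B$ be associated to $P$. If $R\in\mathcal B_{\varepsilon^{s/n}}(P)$, then $\langle J_f\rangle_R<C\varepsilon\langle J_f\rangle_B$. By Chebyshev's inequality, $Z_{2C\varepsilon}(B)$ contains at least half of $R$. Lemma 8 gives
$$\operatorname{cap}\mathcal B_{\varepsilon^{s/n}}(P)\lesssim\mathcal H^s_\infty(Z_{2C\varepsilon}(B)).$$
So (b) implies (T2), and hence (a). ∎

## 6. Proofs of Theorem D and Corollary E

**Proof of Theorem D.** For $0<\tau<2$ define $\tau'$ by
$$\frac1{\tau'}-\frac12=\frac1K\Big(\frac1\tau-\frac12\Big).$$
Since $\frac1s-\frac12=\frac{\alpha}{2(1-\alpha)}$, and similarly for $t$ and $\beta$, the condition in the theorem is $s\ge t'$.

We use the theorem of Lacey, Sawyer and Uriarte-Tuero [LSU] in its scale-invariant form, recorded in the introductions of [T] and [ACTUV]. If $\varphi$ is a $K$-quasiconformal map of the plane and $E_0$ is a compact subset of a disc $D$, then
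$$\frac{\mathcal H^{t'}_\infty(\varphi(E_0))}{(\operatorname{diam}\varphi(D))^{t'}}\le C(K,t)\left(\frac{\mathcal H^t_\infty(E_0)}{(\operatorname{diam}D)^t}\right)^{t'/(Kt)}.$$
Take $\varphi=f^{-1}$, $E_0=f(E)$, and a disc $D\supset f(B)$ with diameter comparable to that of $f(B)$. This gives (1) with $s=t'$. So $C_f$ is bounded at the endpoint, by Theorem C. Smaller values of $\alpha$ follow from the inclusions between the $Q$-spaces.

Now suppose $s<t'$. Choose $\tau<t$ with $\tau'>s$. By the sharpness part of Astala's theorem [A], there are a $K$-quasiconformal $\varphi$ and a set $E_0$ with $\dim_HE_0=\tau$ and $\dim_H\varphi(E_0)=\tau'$. Take $f=\varphi^{-1}$ and $E=\varphi(E_0)\cap B$ for a large ball $B$. The right side of (1) is zero and the left side is positive. So $C_f$ is unbounded. ∎

The next result computes the exact range of $\alpha$ for radial stretchings of the kind used in [KXZZ].

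**Proposition 9.** *Let $\Lambda\subset\mathbb Z^n$ be nonempty. Define $f(x)=z+2|x-z|(x-z)$ on $B(z,\frac12)$ for each $z\in\Lambda$, and $f(x)=x$ elsewhere. Then $C_f$ is bounded on $Q_\alpha$ if and only if $\#(\Lambda\cap P)\le C\ell(P)^s$ for all dyadic $P$ with $\ell(P)\ge1$.*

*Proof.* The map $f$ is quasiconformal, and $J_f\approx\Delta^n$, where $\Delta(x)=\min\{1,\operatorname{dist}(x,\Lambda)\}$.

Assume the counting condition. If $x\in Z_\varepsilon(B)$, then
$$\Delta(x)\lesssim\varepsilon^{1/n}\sup_B\Delta\le\varepsilon^{1/n}\big(\Delta(x)+\min\{2r_B,1\}\big).$$
So for small $\varepsilon$, the set $Z_\varepsilon(B)$ is covered by $C\max\{1,r_B\}^s$ balls of radius $C\varepsilon^{1/n}\min\{1,r_B\}$. This gives condition (b) of Theorem B.

Conversely, suppose $C_f$ is bounded, and take $\varepsilon$ from (T2). For $z\in\Lambda$ let $R_z$ be the dyadic cube of side $\delta<1$ containing $z$. We have $\langle J_f\rangle_{R_z}\lesssim\delta^n$, while $\langle J_f\rangle_P\approx1$ when $\ell(P)\ge1$. So for a fixed small $\delta$, $R_z\in\mathcal B_\varepsilon(P)$ whenever $z\in P$ and $\ell(P)\ge1$.

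Let $b$ be the indicator of finitely many of the cubes $R_z$. The sum $\sum_{R\subset P}b_Rh(R)$ is at most $h(P)$ if $\ell(P)<1$. It is at most $\frac12\|b\|_hh(P)$ if $\ell(P)\ge1$. Hence $\|b\|_h\le1$, which gives $\#(\Lambda\cap P)\le\delta^{-s}\ell(P)^s$ for $\ell(P)\ge1$. ∎

**Proof of Corollary E.**

1. For $s_1>s$ we have $\mathcal H^{s_1}_\infty\le(\mathcal H^s_\infty)^{s_1/s}$. So condition (b) of Theorem B persists when $\alpha$ decreases, and the set of admissible $\alpha$ has one of the stated forms.

   For examples, fix $\mathcal A\subset\{0,1,2,\dots\}$. Let $\Lambda$ consist of all finite sums $\sum_{j\in\mathcal A}2^je_j$ with $e_j\in\{0,1\}^n$. Put $a(m)=\#(\mathcal A\cap[0,m))$. The largest number of points of $\Lambda$ in a dyadic cube of side $2^m$ is $2^{na(m)}$. By Proposition 9, the corresponding $C_f$ is bounded on $Q_\alpha$ exactly when
   $$\sup_m\big(na(m)-(n-2\alpha)m\big)<\infty .$$
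   Let $\vartheta=1-2\alpha_0/n\in(0,1)$. Choosing $\mathcal A$ with $a(m)=\vartheta m+O(1)$ gives $(0,\alpha_0]$. Choosing $a(m)=\vartheta m+\sqrt m+O(1)$ gives $(0,\alpha_0)$. The choices $a(m)=m$ and $a(m)=0$ give $\emptyset$ and $(0,1)$.

2. Let $n-2\alpha<s_1<\dim_HE$. By part 1 and Theorem C, (1) holds with both dimensions equal to $s_1$. Since $\mathcal H^{s_1}_\infty(E\cap B)>0$ for some ball $B$, we get $\dim_Hf(E)\ge s_1$.

3. It suffices to treat the case of equality. With $\vartheta=s/(np)$, equality is equivalent to $t(1-\vartheta)=n(p-1)\vartheta$. For disjoint cubes $R_i\in\mathcal D(P)$, put $x_i=\ell(R_i)/\ell(P)$ and $y_i=(|f(R_i)|/|f(P)|)^{1/n}$. Jensen's inequality on each $f(R_i)$, followed by (8), gives $\sum x_i^{np}y_i^{-n(p-1)}\lesssim1$. By Hölder's inequality,
   $$\sum x_i^s=\sum\big(x_i^{np}y_i^{-n(p-1)}\big)^\vartheta\,(y_i^t)^{1-\vartheta}\lesssim\Big(\sum y_i^t\Big)^{1-\vartheta}.$$
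   Applied to the maximal cubes of $\mathcal F$, this gives (T4). The last assertion follows because (8) always holds for some $p>1$. ∎
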